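\documentclass[11pt,reqno]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\sL}{\mathcal L}
\newcommand{\sE}{\mathcal E}
\newcommand{\sB}{\mathcal B}
\newcommand{\sH}{\mathcal H}
\newcommand{\sU}{\mathcal U}
\newcommand{\fe}{\mathfrak e}
\newcommand{\bD}{\mathbf D}
\newcommand{\sd}{\mathsf d}
\newcommand{\Op}{\mathrm{Op}_\e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sharp rates in periodic homogenization of stable-like operators]{Sharp rates in periodic homogenization of Dirichlet problems for symmetric stable-like operators}
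\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for symmetric $\alpha$-stable-like operators whose coefficients are $\e$-periodic and merely measurable. On a bounded Lipschitz domain, and for square integrable data, we bound the homogenization error in $L^2$ by a multiple of
$$\e^{\alpha}\I_{\{\alpha<1\}}+\e|\log\e|^2\I_{\{\alpha=1\}}+\e^{2-\alpha}\I_{\{\alpha>1\}}.$$
We also find the leading term of the error, and deduce that these bounds cannot be improved. For $C^{1,1}$ domains and smooth data we determine the optimal rate in $L^p$ for every $p\in[1,\infty]$. It is $\e^{\min\{\alpha,\,2-\alpha,\,\alpha/2+1/p\}}$, with explicit logarithmic factors in the critical cases. In particular, the $L^2$ rates recently obtained by Kim, Nowak and Weidner are optimal, including their factor $|\log\e|^{3/2}$ at $\alpha=1$.
\end{abstract}

\maketitle

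\section{Introduction}

Let $d\ge1$ and $\alpha\in(0,2)$. Let $K$ be a measurable function on $\R^d\times\R^d$, $1$-periodic in every coordinate, such that for some $\Lambda\ge1$
$$K(x,y)=K(y,x),\qquad \Lambda^{-1}\le K(x,y)\le\Lambda .$$
No continuity of $K$ is assumed. For $\e\in(0,1)$ we consider the operator
$$\sL_\e u(x)={\rm p.v.}\int_{\R^d}(u(y)-u(x))\frac{K(x/\e,y/\e)}{|x-y|^{d+\alpha}}\,dy,$$
understood as the generator of the Dirichlet form
$$\sE^\e(u,v)=\frac12\iint(u(x)-u(y))(v(x)-v(y))\frac{K(x/\e,y/\e)}{|x-y|^{d+\alpha}}\,dx\,dy,\qquad u,v\in H^{\alpha/2}(\R^d).$$
Replacing $K$ by its mean $\bar K=\iint_{\T^d\times\T^d}K$ gives the homogenized operator $\bar\sL$ and its form $\bar\sE$; see \cite{KPZ}. Throughout,
$$s=\alpha/2,\qquad \gamma=\min\{\alpha,2-\alpha\},\qquad \kappa=\min\{\alpha,1\}=s+\gamma/2,\qquad \ell=1+|\log\e| .$$

Let $D\subset\R^d$ be a bounded open set and $\delta(x)={\rm dist}(x,\partial D)$ for $x\in\R^d$. Let $H$ be the closure of $C_c^\infty(D)$ in $H^s(\R^d)$. For $h\in L^2(D)$ we denote by $u_\e=G_\e h$ and $\bar u=\bar Gh$ the weak solutions in $H$ of
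$$\begin{cases}-\sL_\e u_\e=h&\text{in }D,\\ u_\e=0&\text{in }D^c,\end{cases}\qquad\qquad
\begin{cases}-\bar\sL\bar u=h&\text{in }D,\\ \bar u=0&\text{in }D^c.\end{cases}$$
Our first result bounds $G_\e-\bar G$ in operator norm.

\begin{theorem}\label{t1}
Let $D$ be a bounded Lipschitz domain.
\begin{itemize}
\item[(1)] If $\alpha\ne1$, then $\|u_\e-\bar u\|_{L^2(D)}\le C\e^{\gamma}\|h\|_{L^2(D)}$.
\item[(2)] If $\alpha=1$ and $1\le r\le2\le p\le\infty$, then
\begin{equation}\label{e:crit}
\|u_\e-\bar u\|_{L^r(D)}\le C\,\e\,\ell^{\,1+\frac12\I_{\{p=2\}}+\frac12\I_{\{r=2\}}}\,\|h\|_{L^p(D)}.
\end{equation}
\end{itemize}
The constants depend only on $d,\alpha,\Lambda,D,p$ and $r$.
\end{theorem}

The leading term of the error is described by a number $q\ge0$ and a real symmetric matrix $Q$. They depend only on $d,\alpha,K$ and are defined by cell problems in \eqref{e:Qq}. One has $q>0$ unless $x\mapsto\int_{\T^d}K(x,y)\,dy$ is constant. Both are non-zero, for every $d$ and $\alpha$, for the smooth coefficient
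$$K_*(x,y)=3+\cos2\pi x_1+\cos2\pi y_1 .$$
When $D$ is $C^{1,1}$ and $h$ is bounded, $b_h$ denotes the boundary value of $\bar Gh/\delta^s$, and $n$ the inward unit normal.

\begin{theorem}\label{t2}
Let $D$ be a bounded Lipschitz domain and $h\in L^2(D)$.
\begin{itemize}
\item[(1)] If $\alpha<1$, then $\e^{-\alpha}(u_\e-\bar u)\to qh$ weakly in $L^2(D)$ as $\e\to0$.
\item[(2)] If $\alpha>1$, then for some $\eta=\eta(\alpha)>0$,
$$\|u_\e-\bar u-\e^{2-\alpha}u_1\|_{L^2(D)}\le C\e^{2-\alpha+\eta}\|h\|_{L^2(D)},$$
where $u_1$ is defined by $\int gu_1=\int Q\nabla\bar u\cdot\nabla\bar Gg$ for all $g\in L^2(D)$. If $Q\ne0$, then $u_1\ne0$ for some $h$.
\item[(3)] If $\alpha=1$, $D$ is $C^{1,1}$ and $h,g\in C^3(\bar D)$, then
$$\int_Dg\,(u_\e-\bar u)\,dx=\frac{\e\ell}4\int_{\partial D}(Qn\cdot n)\,b_hb_g\,dS+O(\e\ell^{1/2}).$$
Suppose moreover that $Q\neq0$ and that $\e$ is small. If $h\ge0$ and $h\not\equiv0$, then
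$$\|u_\e-\bar u\|_{L^1(D)}\ge c\,\e\ell,\qquad\|u_\e-\bar u\|_{L^2(D)}\ge c\,\e\ell^{3/2}.$$
For all $1\le r\le2\le p\le\infty$, the norm of $G_\e-\bar G:L^p(D)\to L^r(D)$ is comparable to the bound in \eqref{e:crit}.
\end{itemize}
\end{theorem}

For large $p$ a boundary layer of width $\e$ and height $\e^s$ competes with the interior error. The next theorem covers all $\alpha$ and all $p$.

\begin{theorem}\label{t3}
Let $D$ be a bounded $C^{1,1}$ domain, $h\in C^3(\bar D)$ and $1\le p\le\infty$. Then
\begin{equation}\label{e:Lp}
\|u_\e-\bar u\|_{L^p(D)}\le C\,\e^{\min\{\alpha,\;2-\alpha,\;\alpha/2+1/p\}}\times
\begin{cases}
\ell,&\alpha=1,\ p<2,\\
\ell^{3/2},&\alpha=1,\ p=2,\\
\ell^{1/p},&1<\alpha<4/3,\ p=2/(4-3\alpha),\\
1,&\text{otherwise}.
\end{cases}
\end{equation}
If $K=K_*$, $h\ge0$ and $h\not\equiv0$, then the reverse inequality holds for all small $\e$, with another constant.
\end{theorem}

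Thus the optimal rate of uniform convergence is $\e^{\alpha/2}$ for $\alpha\le4/3$ and $\e^{2-\alpha}$ for $\alpha\ge4/3$.

\medskip

Rates for this Dirichlet problem were first obtained by Chen, Chen, Kumagai and Wang \cite[Theorem 1.1]{CCKW}. For $K\in C^2$, $C^{1,1}$ domains and $h$ in a weighted H\"older class, they proved the $L^1$ rate $\e^{\gamma/2}$, with an extra factor $\ell^2$ at $\alpha=1$. They reached the power $\e^\gamma$ under the assumption $\bar u\in C_c^2(D)$. On $\R^d$, Piatnitski, Sloushch, Suslina and Zhizhina \cite{PSSZ1} proved resolvent estimates of order $\e^\gamma$ for $\alpha\neq1$ and $\e\ell^2$ for $\alpha=1$, with $K$ measurable. Higher order expansions on $\R^d$ are given in \cite{PSSZ2,CCKW2}. Our $Q$ plays the role of the matrix $-g^0$ in \cite{PSSZ2}.

The closest earlier work is by Kim, Nowak and Weidner \cite[Theorem 1.1]{KNW}. They assume that $d>\alpha$, $K$ is H\"older continuous, $D$ is $C^{1,a}$ and $h\in C^{1,a}(\bar D)$, and they allow bounded Lipschitz exterior data. They obtain the $L^2$ rates $\e^\gamma$ for $\alpha\ne1$ and $\e\ell^{3/2}$ for $\alpha=1$, which they expect to be optimal. They also announce a corrector-free proof of the same theorem without regularity of $K$. We have not seen that proof, and it may overlap with this aspect of Theorem \ref{t1}.

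We add some comments on the results and the proofs.

\begin{itemize}
\item[(1)] Theorem \ref{t1} doubles the exponent in \cite[Theorem 1.1]{CCKW}. With Remark \ref{r:ext}, it contains the rates of \cite[Theorem 1.1]{KNW} and extends them to Lipschitz domains and to data without any smoothness. Theorems \ref{t2} and \ref{t3} prove the expected optimality and extend the picture to all $L^p$ norms.

\item[(2)] At $\alpha=1$ the logarithms are caused by the boundary alone. On $\R^d$ the rate is $\e$, so the factor $\ell^2$ in \cite{PSSZ1} can be removed (Remark \ref{r:whole}).

\item[(3)] Some hypothesis on $D$ is needed in Theorem \ref{t1}; see Remark \ref{r:nec}. We prove Theorem \ref{t2}(3) and Theorem \ref{t3} for $C^{1,1}$ domains only, and do not determine the rates for $p>2$ in Lipschitz domains.

\item[(4)] Theorem \ref{t1} comes from one inequality for $\sE^\e-\bar\sE$ on the whole space (Proposition \ref{p:form}). The domain enters only through the regularity of $\bar u$. We use the Gelfand transform as in \cite{BS,PSSZ1}, and we double the energy rate by duality, as is usual for differential operators \cite{Su}. The correctors $\phi,\psi$ correspond to those of \cite{CCKW}. The fact that periodicity keeps $\phi$ free of logarithms at $\alpha=1$ is also used in \cite{KNW}. The regularity argument is the translation method of Savar\'e \cite{Sa}, adapted to the fractional Laplacian by Borthagaray and Nochetto \cite{BN}.
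\end{itemize}

Section \ref{s2} treats the cell problems, the inequality for $\sE^\e-\bar\sE$ and the regularity of $\bar u$. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}.

\section{Preliminaries}\label{s2}

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on $\e$. Functions on $D$ are extended by zero, and $\la\cdot,\cdot\ra$ is the $L^2(\R^d)$ pairing. We use the unitary Fourier transform, and write $\bD=-i\nabla$, $\la\xi\ra=(1+|\xi|^2)^{1/2}$ and $\tau_yu=u(\cdot-y)$. Put
$$A_\e=-\sL_\e,\qquad \bar A=-\bar\sL=c_0\bar K|\bD|^\alpha,\qquad c_0=\int\frac{1-\cos z_1}{|z|^{d+\alpha}}\,dz,\qquad [v]=\big\||\bD|^sv\big\|_2 .$$
Then $\sE^\e(v,v)\asymp[v]^2$, and $[v]\asymp\|v\|_{H^s}$ on $H$. Finally, set
$$k=K-\bar K,\qquad k_1(x)=\int_{\T^d}k(x,y)\,dy,\qquad \sB^\e=\sE^\e-\bar\sE .$$

\subsection{Cell problems}
Let $\sH=H^s(\T^d)$, and let $\sH_0$ be its subspace of mean zero functions. Let $\Pi=[-\pi,\pi)^d$, let $P_\e$ be the Fourier projection onto $\e^{-1}\Pi$, and put $P=P_1$. The Gelfand transform of $v\in H^s(\R^d)$ is
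$$v_\xi(x)=\sum_{m\in\Z^d}\hat v(\xi+2\pi m)e^{2\pi im\cdot x}=\hat v(\xi)+v_\xi^\perp(x),\qquad\xi\in\Pi .$$
We have $\int_\Pi\|v^\perp_\xi\|_\sH^2\,d\xi\asymp[(1-P)v]^2$. If $g=Pg$ and $\chi\in\sH$, then $(\chi g)_\xi=\hat g(\xi)\chi$.

For a bounded, symmetric, periodic coefficient $a$, define on $\sH$
$$\fe^a_\xi(\chi,f)=\frac12\int_{\T^d}\int_{\R^d}\big(e^{i\xi\cdot z}\chi(x+z)-\chi(x)\big)\overline{\big(e^{i\xi\cdot z}f(x+z)-f(x)\big)}\,\frac{a(x,x+z)}{|z|^{d+\alpha}}\,dz\,dx,$$
and write $\fe_\xi=\fe^K_\xi$. Parseval's identity, applied for each fixed $z$, gives
\begin{equation}\label{e:gel}
\sE^1(u,v)=\int_\Pi\fe_\xi(u_\xi,v_\xi)\,d\xi,\qquad\sB^1(u,v)=\int_\Pi\fe^k_\xi(u_\xi,v_\xi)\,d\xi .
\end{equation}
For $a\equiv1$ the form is diagonal in the Fourier basis, with eigenvalues $c_0|\xi+2\pi m|^\alpha$. Hence $\fe_\xi$ is coercive on $\sH_0$, uniformly in $\xi\in\Pi$, and $\fe_\xi(1,f)=\fe^k_\xi(1,f)$ for $f\in\sH_0$.

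\begin{lemma}\label{l:smooth}
The map
$$\xi\mapsto\fe^a_\xi(\chi,f)-c_0|\xi|^\alpha\iint_{\T^d\times\T^d}a(x,y)\chi(y)\overline{f(x)}\,dy\,dx$$
is $C^\infty$ on $(-2\pi,2\pi)^d$, with values in the bounded forms on $\sH$. Its derivatives are bounded on $\Pi$ in terms of $d$, $\alpha$, $\|a\|_\infty$ and their order.
\end{lemma}

\begin{proof}
Fix a radial $\theta\in C_c^\infty(B(0,2))$ with $0\le\theta\le1$ and $\theta=1$ on $B(0,1)$. Split $|z|^{-d-\alpha}=\theta(z)|z|^{-d-\alpha}+J(z)$. The part of $\fe^a_\xi$ containing $\theta$ is smooth in $\xi$, because differentiating $e^{i\xi\cdot z}$ produces a factor $z$, which is square integrable against $\theta(z)|z|^{-d-\alpha}dz$. By the symmetry of $a$, the other part is
$$\int_{\T^d}\int_{\R^d}a(x,x+z)\big(\chi(x)-e^{i\xi\cdot z}\chi(x+z)\big)\overline{f(x)}J(z)\,dz\,dx .$$
Let $\tilde J(\xi)=\int e^{i\xi\cdot z}J(z)\,dz$. By Poisson summation, the term that depends on $\xi$ equals
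$$-\iint_{\T^d\times\T^d}a(x,y)\chi(y)\overline{f(x)}\sum_{m\in\Z^d}\tilde J(\xi-2\pi m)e^{2\pi im\cdot(y-x)}\,dy\,dx .$$
The function $\tilde J(\xi)+c_0|\xi|^\alpha=\int J+\int\theta(z)(1-\cos\xi\cdot z)|z|^{-d-\alpha}dz$ is smooth on $\R^d$. All derivatives of $\tilde J$ decay rapidly at infinity, since $\Delta^N(z^jJ)\in L^1$ for each multi-index $j$ and all large $N$. So the only singular term is $m=0$, and its singular part is the one we subtracted.
\end{proof}

Note that $\fe^k_0(1,\cdot)=0$, $\iint k=0$, and $\overline{\fe^k_\xi(\chi,f)}=\fe^k_{-\xi}(\bar\chi,\bar f)$. Taylor's formula therefore gives real bounded linear functionals $F=(F_1,\dots,F_d)$ on $\sH$ and a real symmetric matrix $Q_0$ such that, for $\xi\in\Pi$,
\begin{align}
\fe^k_\xi(1,f)&=c_0|\xi|^\alpha\int_{\T^d}k_1\bar f+i\xi\cdot F(\bar f)+O(|\xi|^2\|f\|_\sH),\label{e:exp1}\\
\fe^k_\xi(1,1)&=Q_0\xi\cdot\xi+O(|\xi|^4),\qquad\quad\|\fe_\xi-\fe_0\|\lesssim|\xi|^\kappa.\label{e:exp2}
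\end{align}
There is no logarithm at $\alpha=1$. Define real functions $\phi_j,\psi\in\sH_0$ by
$$\fe_0(\phi_j,f)=-F_j(\bar f),\qquad\fe_0(\psi,f)=-\bar K^{-1}\int_{\T^d}k_1\bar f\qquad(f\in\sH_0),$$
and set
\begin{equation}\label{e:Qq}
Q=\big(\fe_0(\phi_i,\phi_j)\big)_{i,j}-Q_0,\qquad q=\fe_0(\psi,\psi).
\end{equation}

For $K=K_*$ we have $k_1=\cos2\pi x_1$, so $q>0$. A direct computation gives
$$\fe^k_\xi(1,f)=c_0\int_{\T^d}\Big(|\xi|^\alpha\cos2\pi x_1+\frac12\sum_\pm e^{\pm2\pi ix_1}\big(|\xi\pm2\pi e_1|^\alpha-(2\pi)^\alpha\big)\Big)\overline{f(x)}\,dx .$$
Thus $Q_0=0$, $F_1(f)=c_1\int f\sin2\pi x_1$ with $c_1=c_0\alpha(2\pi)^{\alpha-1}$, and $F_j=0$ for $j\ge2$. Hence $Q=Q_{11}e_1\otimes e_1$ with $Q_{11}>0$.

\subsection{Comparison of the two forms}
For $u\in H^s(\R^d)$ define
$$N_\e(u)=\big\|\la\xi\ra^s(1\wedge\e\la\xi\ra)^{\gamma/2}\hat u\big\|_2,\qquad M_\e(u)=\big\|\la\xi\ra^s(1\wedge\e\la\xi\ra)^{\gamma}\hat u\big\|_2 .$$
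Then $M_\e(u)\le N_\e(u)\le\|u\|_{H^s}$ and $N_\e(u)\le\e^{\gamma/2}\|u\|_{H^\kappa}$. By Peetre's inequality, multiplication by a fixed $C_c^\infty$ function is bounded in both norms, uniformly in $\e$.

When we say that an estimate reduces to $\e=1$ by scaling, we mean that we prove it with $|\xi|$ in place of $\la\xi\ra$ in these norms. That version is stronger, and it is invariant under $u\mapsto u(\e\,\cdot)$.

\begin{proposition}\label{p:form}
For all $u,v\in H^s(\R^d)$,
\begin{align}
|\sB^\e(u,v)|&\lesssim N_\e(u)N_\e(v),\label{e:B1}\\
\big|\sB^\e(u,v)-\e^{2-\alpha}\la Q_0\nabla P_\e u,\nabla P_\e v\ra\big|&\lesssim N_\e(u)M_\e(v)+M_\e(u)N_\e(v).\label{e:B2}
\end{align}
\end{proposition}

\begin{proof}
By scaling, let $\e=1$. Since $[(1-P)u]\lesssim M_1(u)$, we have $|\sB^1((1-P)u,(1-P)v)|\lesssim M_1(u)M_1(v)$. By \eqref{e:gel} and \eqref{e:exp1},
$$|\sB^1(Pu,(1-P)v)|\lesssim\int_\Pi|\xi|^\kappa|\hat u(\xi)|\,\|v_\xi^\perp\|_\sH\,d\xi\lesssim N_1(u)M_1(v),$$
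and the same holds with $u$ and $v$ exchanged. Finally, $\sB^1(Pu,Pv)=\int_\Pi\fe^k_\xi(1,1)\hat u\bar{\hat v}\,d\xi$. Now use \eqref{e:exp2}, together with $|\xi|^2\lesssim|\xi|^{\alpha+\gamma}$ and $|\xi|^4\lesssim|\xi|^{\alpha+3\gamma/2}$ on $\Pi$.
\end{proof}

\subsection{Regularity for the homogenized problem}
Let $D$ be a bounded Lipschitz domain. There are finitely many $\zeta_i\in C_c^\infty(\R^d)$ with $\sum_i\zeta_i=1$ on $\bar D$, open cones $\mathcal C_i$, and $r_0>0$ such that
\begin{equation}\label{e:cone}
(\bar D\cap{\rm supp}\,\zeta_i)+y\subset D\qquad\text{for }y\in\mathcal C_i,\ |y|\le r_0 .
\end{equation}
If $v\in H^s(\R^d)$ vanishes a.e.\ outside $D$, then $\tau_y(\zeta_iv)\in H$ for such $y$. Letting $y\to0$ shows that $v\in H$. We also use the volume bound
\begin{equation}\label{e:vol}
|\{\delta<t\}\cap B(x,r)|\lesssim t\,r^{d-1}\qquad(x\in\R^d,\ t,r>0).
\end{equation}

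Part (1) of the next lemma goes back to \cite{BN}. We give the proof because the endpoint bounds in (2) come from the same inequality.

\begin{lemma}\label{l:reg}
Let $D$ be a bounded Lipschitz domain and $u=\bar Gh$.
\begin{itemize}
\item[(1)] If $0<\nu<1/2$ and $h\in H^{\nu-s}(\R^d)$, then $\|u\|_{H^{s+\nu}(\R^d)}\lesssim\|h\|_{H^{\nu-s}(\R^d)}$.
\item[(2)] If $\alpha=1$ and $2\le p\le\infty$, then $N_\e(u)+\ell^{1/2}M_\e(u)\lesssim(\e\ell)^{1/2}\,\ell^{\frac12\I_{\{p=2\}}}\|h\|_{L^p(D)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $i$, and put $U=\zeta_iu$ and $f=[\bar A,\zeta_i]u$. From $\big||\xi|^\alpha-|\xi'|^\alpha\big|\lesssim\la\xi-\xi'\ra^3\la\xi'\ra^{\alpha-1}$ we get $\|f\|_{H^{1-s}}\lesssim\|u\|_{H^s}\lesssim\|h\|_{H^{-s}}$. Moreover $\bar\sE(U,v)=\la\zeta_ih+f,v\ra$ for $v\in H$. Since $\bar\sE$ is translation invariant, for $y$ as in \eqref{e:cone} we have
$$\tfrac12\bar\sE(U-\tau_yU,U-\tau_yU)=\bar\sE(U,U-\tau_yU)=\la\zeta_ih+f,U-\tau_yU\ra .$$
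Let $\Delta_j$, $j\ge0$, be the Fourier projection onto $\{2^j\le\la\xi\ra<2^{j+1}\}$, and put
$$a_j=2^{j(s+1/2)}\|\Delta_jU\|_2,\qquad\beta_j=2^{j(1/2-s)}\|\Delta_j(\zeta_ih+f)\|_2 .$$
Let $m\ge1$. The average of $|1-e^{iy\cdot\xi}|^2$ over $y\in\mathcal C_i$, $|y|\le r_02^{-m}$, is bounded below on the $m$-th shell. Hence
\begin{equation}\label{e:sav}
a_m^2\lesssim2^m\sup_{|y|\le r_02^{-m}}|\la\zeta_ih+f,U-\tau_yU\ra|\lesssim\sum_j2^{-(j-m)_+}a_j\beta_j .
\end{equation}
The last bound also holds for $m=0$, since $a_0^2\lesssim\bar\sE(U,U)=\la\zeta_ih+f,U\ra$.

Fix $l\ge0$. The number $S=\sup_m2^{-(m-l)_+/2}a_m$ is finite because $U\in H^s$. As $(m-l)_++(j-m)_+\ge(j-l)_+$, \eqref{e:sav} gives $S^2\lesssim S\sum_j2^{-(j-l)_+/2}\beta_j$. Therefore
\begin{equation}\label{e:sav2}
a_l\lesssim\sum_j2^{-(j-l)_+/2}\beta_j .
\end{equation}
Multiply by $2^{l(\nu-1/2)}$. Since $\sum_{j\in\Z}2^{-j_+/2+j(1/2-\nu)}<\infty$, Young's inequality and summation over $i$ give (1).

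Now let $\alpha=1$. Then
$$N_\e(U)^2\asymp\sum_j2^{-j}(1\wedge\e2^j)a_j^2,\qquad M_\e(U)^2\asymp\sum_j2^{-j}(1\wedge\e2^j)^2a_j^2 .$$
By \eqref{e:sav2}, $a_j\lesssim(j+1)^{1/2}\|h\|_2$, which proves (2) for $p=2$. For $p>2$ it suffices to show $a_j\lesssim\|h\|_p$, and we may assume $p<\infty$. We have
$$|\la\zeta_ih+f,U-\tau_yU\ra|\lesssim|y|\big(\|h\|_p\|\nabla U\|_{p'}+\|f\|_{H^{1/2}}\|U\|_{H^{1/2}}\big).$$
So, by the first inequality in \eqref{e:sav}, it remains to prove $\|\nabla u\|_{L^r(\R^d)}\lesssim\|h\|_2$ for $1<r<2$.

By (1), $\|u\|_{H^{1-\eta}}\lesssim\|h\|_2$ for every small $\eta>0$. Outside $\bar D$, the distribution $\bar Au$ equals $\mu(x)=-\bar K\int u(y)|x-y|^{-d-1}dy$. There $u(x)=0$, so the Cauchy--Schwarz inequality gives
$$|\mu(x)|\lesssim\delta(x)^{-\eta}\Big(\int\frac{|u(y)-u(x)|^2}{|x-y|^{d+2-2\eta}}\,dy\Big)^{1/2}.$$
The last factor has $L^2$ norm $O(\|h\|_2)$, and $|\mu(x)|\lesssim\|h\|_2|x|^{-d-1}$ at infinity. Taking $\eta$ small and using \eqref{e:vol} and H\"older's inequality, we get $\|\mu\|_{L^r(D^c)}\lesssim\|h\|_2$.

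The distribution $\bar Au\in H^{-\eta}$ has no part supported on $\partial D$. Indeed, by \eqref{e:vol}, cutting off a test function at distance $t$ from $\partial D$ changes it by $O(t^{1/2-\eta})$ in $H^\eta$. Thus $\bar Au=h+\mu\I_{D^c}\in L^r$. The $L^r$ boundedness of the Riesz transforms finishes the proof.
\end{proof}

Now let $D$ be $C^{1,1}$. Let $\sU$ be the class of $V\in H\cap C^3(D)$ such that $\bar AV\in L^\infty(D)$ and $|\nabla^jV|\lesssim\delta^{s-j}$ in $D$ for $0\le j\le3$. We use the following known facts.
\begin{itemize}
\item If $h\in L^\infty(D)$, then $\bar Gh\in C^s(\R^d)$ and $\bar Gh/\delta^s\in C^\eta(\bar D)$ for some $\eta\in(0,1)$ \cite[Proposition 1.1 and Theorem 1.2]{RS}.
\item If $h\in C^3(\bar D)$, then $\bar Gh\in\sU$ \cite[Proposition 1.4]{RS}.
\item If $h\ge0$ is bounded and $h\not\equiv0$, then $b_h>0$ on $\partial D$ (Hopf's lemma, \cite[Lemma 7.3]{Ro}).
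\end{itemize}
For $V\in\sU$, let $b[V]$ be the boundary value of $V/\delta^s$. For $x\in D$ near $\partial D$, with nearest boundary point $x^*$,
\begin{equation}\label{e:grad}
\nabla V(x)=s\,b[V](x^*)\,\delta(x)^{s-1}n(x^*)+O\big(\delta(x)^{s-1+\eta/2}\big).
\end{equation}
To see this, note that on $B(x,\delta(x)/2)$ the function $V(y)-b[V](x^*)((y-x^*)\cdot n(x^*))^s$ is $O(\delta(x)^{s+\eta})$ and has second derivatives $O(\delta(x)^{s-2})$. Then interpolate.

\section{Quantitative homogenization in Lipschitz domains}\label{s3}

\begin{proposition}\label{p:dual}
Let $D$ be any bounded open set and $h,g\in L^2(D)$. Put $\bar u=\bar Gh$, $\bar v=\bar Gg$, $w_h=G_\e h-\bar u$ and $w_g=G_\e g-\bar v$. Then
\begin{equation}\label{e:id}
\la g,w_h\ra=\sE^\e(w_h,w_g)-\sB^\e(\bar u,\bar v),
\end{equation}
and
$$\|w_h\|_{H^s}\lesssim N_\e(\bar u),\qquad|\la g,w_h\ra|\lesssim N_\e(\bar u)N_\e(\bar v).$$
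\end{proposition}

\begin{proof}
For $v\in H$ we have $\sE^\e(G_\e h,v)=\la h,v\ra=\bar\sE(\bar u,v)$, that is,
\begin{equation}\label{e:w}
\sE^\e(w_h,v)=-\sB^\e(\bar u,v).
\end{equation}
Taking $v=w_h$ and using \eqref{e:B1} gives the bound on $\|w_h\|_{H^s}$. Next, $\la g,w_h\ra=\sE^\e(w_h,w_g+\bar v)$, and \eqref{e:w} with $v=\bar v$ gives \eqref{e:id}. The last bound follows from \eqref{e:id} and \eqref{e:B1}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t1}$]
If $\alpha\ne1$, apply Lemma \ref{l:reg}(1) with $\nu=\gamma/2$, which satisfies $\nu<1/2$ and $\nu\le s$. This gives $N_\e(\bar u)\le\e^{\gamma/2}\|\bar u\|_{H^\kappa}\lesssim\e^{\gamma/2}\|h\|_2$, and likewise for $\bar v$. If $\alpha=1$, apply Lemma \ref{l:reg}(2) to $h\in L^p$ and to $g\in L^{r'}$. In both cases Proposition \ref{p:dual} and duality complete the proof.
\end{proof}

\begin{remark}[Whole space]\label{r:whole}
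The proof of Proposition \ref{p:dual} works with $H=H^s(\R^d)$ if $\la\cdot,\cdot\ra$ is added to both forms. Since $(1+\bar A)^{-1}$ maps $L^2$ to $H^\alpha\subset H^\kappa$, for every $\alpha\in(0,2)$ we obtain
$$\|(1-\sL_\e)^{-1}-(1-\bar\sL)^{-1}\|_{L^2(\R^d)\to L^2(\R^d)}\lesssim\e^\gamma .$$
\end{remark}

\begin{remark}[Exterior data]\label{r:ext}
Theorem \ref{t1} remains true when $u_\e=\bar u=f$ in $D^c$, where $f\in W^{1,\infty}(\R^d)$, if $\|f\|_{W^{1,\infty}}$ is added to $\|h\|_{L^p}$.

To prove this, normalize $\|f\|_{W^{1,\infty}}\le1$ and write $f=f_1+f_2$, where $f_1$ has compact support and $f_2=0$ within distance $1$ of $D$. Then $\bar u-f_2=f_1+\bar G(h-\bar Af_1-\I_D\bar Af_2)$. Here $f_1\in H^1$, $\bar Af_1\in H^{\kappa-\alpha}$, and $\bar Af_2$ is bounded on $D$. When $\alpha=1$, also $\bar Af_1\in L^p$ for $1<p<\infty$. So Lemma \ref{l:reg} bounds $N_\e(\bar u-f_2)$ as before.

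For $v\in H$ we have $\sB^\e(f_2,v)=-\iint v(x)f_2(y)k(x/\e,y/\e)|x-y|^{-d-\alpha}dy\,dx$. If $a$ is periodic with mean zero, then $|\int a(\cdot/\e)W|\le\|a\|_\infty\sup_{|y|\le\sqrt d\e}\|W-\tau_yW\|_1$. Apply this first in $y$, to $k(x/\e,\cdot)-k_1(x/\e)$, and then in $x$, to $k_1$. The result is
$$|\sB^\e(f_2,v)|\lesssim\e\|v\|_2+\|(1\wedge\e|\xi|)\hat v\|_2\lesssim\e^{\gamma/2}N_\e(v).$$
Since \eqref{e:w} and \eqref{e:id} still hold, the claim follows.
\end{remark}

\begin{remark}[General open sets]\label{r:nec}
Let $\alpha>1$ and $K=1-\frac1{2d}\sum_j\cos2\pi(x_j-y_j)$. Then $-\sB^\e(u,u)=\e^{-\alpha}\int m(\e\xi)|\hat u|^2d\xi$, where
$$m(\xi)=\frac{c_0}{4d}\sum_j\big(|\xi+2\pi e_j|^\alpha+|\xi-2\pi e_j|^\alpha-2(2\pi)^\alpha\big).$$
By convexity $m\ge0$, and $m(\xi)\ge c|\xi|^2$ near $0$. By \eqref{e:id} and Fatou's lemma, $\la h,u_\e-\bar u\ra=O(\e^{2-\alpha})$ forces $\bar u\in H^1(\R^d)$. Combined with Proposition \ref{p:dual}, this shows that on a bounded open set Theorem \ref{t1}(1) holds for all $K$ if and only if $\bar G$ maps $L^2(D)$ into $H^1(\R^d)$.

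This fails for $D=(-1,1)\setminus\{0\}$ and $1<\alpha\le3/2$. Indeed, for $h=1$ the distribution $\bar A\bar u-1$ on $(-1,1)$ is a multiple of the Dirac mass at $0$. It is a non-zero multiple because $\bar u(0)=0$, and the Dirac mass is not in $H^{1-\alpha}_{\rm loc}$.
\end{remark}

\section{The leading term of the error}\label{s4}

In this section $D$ is a bounded Lipschitz domain and $\e$ is small. Choose $\varrho_i\in C_c^\infty(\mathcal C_i)$ such that $m_i(\xi)=\int e^{-i\xi\cdot y}\varrho_i(y)\,dy$ equals $1$ at $0$ and vanishes on $2\pi\Z^d\setminus\{0\}$. For instance, mollify the indicator of the unit cube and translate it into $\mathcal C_i$. This is a one-sided form of the Steklov averaging used in \cite{ZP}. By \eqref{e:cone}, $m_i(\e\bD)(\zeta_iv)\in C_c^\infty(D)$ for every $v\in L^2(D)$.

The first lemma shows that the values of $\bar A\bar u$ outside $D$ do not contribute to the leading term.

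\begin{lemma}\label{l:loc}
Let $\omega(\xi)=|\xi|\wedge|\xi|^{-s}$. If $f\in H^{-s}(\R^d)$ vanishes in $D$ and $v\in H$, then
$$|\la k_1(\cdot/\e)P_\e f,v\ra|\lesssim\e^s\|\omega(\e\xi)\hat f\|_2\,[v].$$
\end{lemma}

\begin{proof}
Since $f$ annihilates $C_c^\infty(D)$, the pairing equals $\sum_i\la f,(P_\e-m_i(\e\bD))(k_1(\cdot/\e)\zeta_iv)\ra$. Also $[\zeta_iv]\lesssim[v]$. By scaling, it is enough to prove
$$\big\|\omega^{-1}(\I_\Pi-m_i)\widehat{k_1V}\big\|_2\lesssim[V],\qquad V\in H^s(\R^d).$$
Let $\xi\in\Pi$ and $m\in\Z^d$. At the point $\xi+2\pi m$, the multiplier $\omega^{-1}(\I_\Pi-m_i)$ is $O(1)$ if $m=0$, and is $O(|\xi|)$ uniformly in $m\ne0$. The value $\widehat{k_1V}(\xi+2\pi m)$ is the $m$-th Fourier coefficient of $\hat V(\xi)k_1+k_1V_\xi^\perp$, and $k_1$ has mean zero. So the square of the left side is at most $C\int_\Pi(|\xi|^2|\hat V(\xi)|^2+\|V_\xi^\perp\|_2^2)\,d\xi\lesssim[V]^2$.
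\end{proof}

Put $S_\e(h)=\|(1\wedge\e\la\xi\ra)^{\gamma/2}\hat h\|_2$. It is at most $\|h\|_2$ and tends to $0$ with $\e$. By Peetre's inequality, $S_\e(\zeta_ih)\lesssim S_\e(h)$. Define
$$z_h^1=\e\,\phi(\cdot/\e)\cdot\nabla P_\e\bar u,\qquad z_h^2=\e^\alpha\psi(\cdot/\e)P_\e h .$$

\begin{proposition}\label{p:corr}
For $h\in L^2(D)$ we have $[w_h-z_h^1-z_h^2]\lesssim M_\e(\bar u)+\e^sS_\e(h)$.
\end{proposition}

\begin{proof}
Denote the right side by $X$, and put $z=z_h^1+z_h^2$. We claim that for $v\in H^s(\R^d)$,
\begin{equation}\label{e:res}
\sE^\e(z,v)+\sB^\e(\bar u,v)=\bar K^{-1}\la k_1(\cdot/\e)P_\e(\bar A\bar u-h),v\ra+O(X[v]).
\end{equation}
By scaling, let $\e=1$. From \eqref{e:gel}--\eqref{e:exp2} and $2-s\ge s+\gamma$ we get
$$\sB^1(\bar u,v)=\bar K^{-1}\la k_1P\bar A\bar u,v\ra+\int_\Pi\hat{\bar u}(\xi)\,i\xi\cdot F\big(\overline{v_\xi^\perp}\big)\,d\xi+O(M_1(\bar u)[v]).$$
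For $\chi\in\sH_0$, both $\fe_\xi(\chi,1)$ and $\fe_\xi-\fe_0$ are $O(|\xi|^{s+\gamma/2})$. Hence, if $f=Pf$,
\begin{equation}\label{e:two}
\sE^1(\chi f,v)=\int_\Pi\hat f(\xi)\,\fe_0(\chi,v_\xi^\perp)\,d\xi+O\big(\||\bD|^{\gamma/2}f\|_2[v]\big).
\end{equation}
Apply this to $(\chi,f)=(\phi_j,\partial_jP\bar u)$ and to $(\psi,Ph)$. The cell equations and $1+\gamma/2\ge s+\gamma$ give \eqref{e:res}.

Now $\bar A\bar u-h$ vanishes in $D$, and $\e^s\|\omega(\e\bD)(\bar A\bar u-h)\|_2\lesssim X$. By Lemma \ref{l:loc} and \eqref{e:w},
\begin{equation}\label{e:res2}
|\sE^\e(w_h-z,v)|\lesssim X[v],\qquad v\in H .
\end{equation}
The function $z$ is not in $H$, so we compare it with
$$z'=\sum_i\Big(\e\phi(\cdot/\e)\cdot\nabla m_i(\e\bD)(\zeta_i\bar u)+\e^\alpha\psi(\cdot/\e)m_i(\e\bD)(\zeta_ih)\Big),$$
which has compact support in $D$. Splitting $\hat f$ over the cubes $\Pi+2\pi m$ shows that
$$\|\chi f\|_{H^s(\R^d)}\lesssim\|\chi\|_\sH\|\la\bD\ra^{d+1}f\|_2 .$$
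Also $|\I_\Pi-m_i|\la\xi\ra^{d+2}\lesssim1\wedge|\xi|$. By scaling, these two bounds give $z'\in H$ and
$$[z-z']\lesssim\sum_i\big(M_\e(\zeta_i\bar u)+\e^sS_\e(\zeta_ih)\big)\lesssim X.$$
Taking $v=w_h-z'$ in \eqref{e:res2} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t2}$]
For $\chi,\chi'\in\sH_0$, $f=Pf$ and $f'=Pf'$, \eqref{e:gel} and \eqref{e:exp2} give
\begin{equation}\label{e:en}
\sE^1(\chi f,\chi'f')=\fe_0(\chi,\chi')\la f,f'\ra+O\big(\||\bD|^{\gamma/2}f\|_2\|f'\|_2\big).
\end{equation}
After scaling, this yields in particular $[z^1_h]\lesssim\e^{1-s}\|\nabla P_\e\bar u\|_2$ and $[z_h^2]\lesssim\e^s\|h\|_2$.

\smallskip
{\bf Case 1: $\alpha<1$.} Fix $h,g\in L^2(D)$. Then $\bar u,\bar v\in H^\alpha(\R^d)$. By dominated convergence, $M_\e(\bar u)$ and $\e^{1-s}\|\nabla P_\e\bar u\|_2$ are $o(\e^s)$, and likewise for $\bar v$. So \eqref{e:B2} gives $\sB^\e(\bar u,\bar v)=o(\e^\alpha)$. Proposition \ref{p:corr} and \eqref{e:en} give
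$$\sE^\e(w_h,w_g)=\sE^\e(z_h^2,z_g^2)+o(\e^\alpha)=\e^\alpha q\la h,g\ra+o(\e^\alpha).$$
By \eqref{e:id}, this proves (1).

\smallskip
For the remaining cases, let $\alpha\ge1$ and put $X_h=M_\e(\bar u)+\e^s\|h\|_2$. Then $[w_h-z^1_h]\lesssim X_h$ and $[w_h]+[z_h^1]\lesssim N_\e(\bar u)$. Combining \eqref{e:id}, \eqref{e:B2}, \eqref{e:en} and \eqref{e:Qq}, we obtain
\begin{equation}\label{e:main}
\la g,w_h\ra=\e^{2-\alpha}\la Q\nabla P_\e\bar u,\nabla P_\e\bar v\ra+O\big(X_hN_\e(\bar v)+N_\e(\bar u)X_g\big).
\end{equation}

{\bf Case 2: $\alpha>1$.} Fix $0<\eta<\min\{s-1/2,\gamma/2\}$. Lemma \ref{l:reg}(1) gives $\|\bar u\|_{H^{1+\eta}}\lesssim\|h\|_2$. Hence $X_h\lesssim\e^{\gamma/2+\eta}\|h\|_2$ and $\|(1-P_\e)\nabla\bar u\|_2\lesssim\e^\eta\|h\|_2$, and likewise for $g$. Now \eqref{e:main} gives the estimate in (2).

If $Q\ne0$, pick $\xi$ with $Q\xi\cdot\xi\ne0$. Let $\bar u=\zeta\cos(\lambda\xi\cdot x)$ with $0\ne\zeta\in C_c^\infty(D)$ and $\lambda$ large, and let $h=\I_D\bar A\bar u$. Then $\la h,u_1\ra=\la Q\nabla\bar u,\nabla\bar u\ra\ne0$.

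\smallskip
{\bf Case 3: $\alpha=1$ and $D$ is $C^{1,1}$.} Suppose that $V\in H$ satisfies $|\nabla^jV|\lesssim\delta^{1/2-j}$ in $D$ for $j\le2$. Let $V_1$ be $V$ multiplied by a smooth function of $\delta/\e$ that is $0$ for $\delta\le\e$ and $1$ for $\delta\ge2\e$. Then $\|V-V_1\|_2\lesssim\e$, $\|\nabla^2V_1\|_2\lesssim\e^{-1}$ and $\|\nabla V_1-\I_{\{\delta>\e\}}\nabla V\|_2\lesssim1$. It follows that
$$\|\nabla P_\e V-\I_{\{\delta>\e\}}\nabla V\|_2\lesssim1 .$$
Call $V$ \emph{admissible} if, in addition, $g_V=\I_D\bar AV$ satisfies $\|g_V\|_\infty\lesssim1$ or $\|g_V\|_2\lesssim\ell^{-1/2}$. In either case Lemma \ref{l:reg}(2) gives $N_\e(V)\lesssim(\e\ell)^{1/2}$ and $X_{g_V}\lesssim\e^{1/2}$. So for admissible $V$ and $V'$, \eqref{e:main} becomes
\begin{equation}\label{e:adm}
\la g_{V'},(G_\e-\bar G)g_V\ra=\e\int_{\{\delta>\e\}}Q\nabla V\cdot\nabla V'\,dx+O(\e\ell^{1/2}).
\end{equation}
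Elements of $\sU$ are admissible. For them, by \eqref{e:grad} and the coarea formula, the integral equals $\frac\ell4\int_{\partial D}(Qn\cdot n)b[V]b[V']\,dS+O(1)$. This proves the expansion in (3).

Now let $Q\neq0$, $h\ge0$ and $h\not\equiv0$. Every unit vector is the inward normal at some point of $\partial D$. So there is $0\le\zeta\in C_c^\infty(\R^d)$, not identically zero on $\partial D$, such that $Qn\cdot n$ has a strict constant sign on $\partial D\cap{\rm supp}\,\zeta$. Put $V_0=\zeta\,\bar G1$. The product rule for $\bar A$ and $\bar G1\in C^{1/2}(\R^d)$ show that $V_0\in\sU$. Applying \eqref{e:adm} to $\bar u$ and $V_0$, and using Hopf's lemma, we get $|\la g_{V_0},w_h\ra|\gtrsim\e\ell$. Since $g_{V_0}$ is bounded, $\|w_h\|_1\gtrsim\e\ell$.

For the other bounds, fix $0\le\chi\in C_c^\infty((1/4,3/4))$ with $\chi\not\equiv0$. Put $\chi_\e=\chi(\log\delta/\log\e)$ and $V_\e=\chi_\e V_0$. We claim that
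\begin{equation}\label{e:gV}
\|g_{V_\e}\|_2\lesssim\ell^{-1/2}.
\end{equation}
For $x\in D$,
$$\bar AV_\e(x)=\chi_\e(x)\bar AV_0(x)+\bar K\,{\rm p.v.}\!\int V_0(y)\frac{\chi_\e(x)-\chi_\e(y)}{|x-y|^{d+1}}\,dy .$$
The first term has $L^2(D)$ norm $O(\e^{1/8})$. Since $|\nabla^j\chi_\e|\lesssim\ell^{-1}\delta^{-j}$ for $j=1,2$, the region $|x-y|<\delta(x)/2$ contributes $O(\ell^{-1}\delta(x)^{-1/2})$ to the integral. The remaining region contributes the same amount, because there
$$|V_0(y)|\,|\chi_\e(x)-\chi_\e(y)|\lesssim\ell^{-1}\delta(y)^{1/2}\Big|\log\frac{\delta(y)}{\delta(x)}\Big|\lesssim\ell^{-1}\delta(x)^{-1/4}|x-y|^{3/4}.$$
This proves \eqref{e:gV} on $\{\delta>\e\}$. The function $V_\e$ vanishes where $\delta<\e^{3/4}$, so on $\{\delta\le\e\}$ we have $|\bar AV_\e|\lesssim\e^{-3/8}$. That set contributes $O(\e^{1/8})$, and \eqref{e:gV} follows.

Thus $V_\e$ is admissible, and $\nabla V_\e=\chi_\e\nabla V_0+O(\ell^{-1}\delta^{-1/2})$. By \eqref{e:adm} and \eqref{e:grad},
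\begin{align*}
\la g_{V_\e},w_h\ra&=\frac{\e\ell}4\Big(\int\chi\Big)\int_{\partial D}(Qn\cdot n)\,\zeta b_1b_h\,dS+O(\e\ell^{1/2}),\\
\la g_{V_\e},(G_\e-\bar G)g_{V_\e}\ra&=\frac{\e\ell}4\Big(\int\chi^2\Big)\int_{\partial D}(Qn\cdot n)\,\zeta^2b_1^2\,dS+O(\e\ell^{1/2}).
\end{align*}
Together with \eqref{e:gV}, these give $\|w_h\|_2\gtrsim\e\ell^{3/2}$ and $\|G_\e-\bar G\|_{L^2\to L^2}\gtrsim\e\ell^2$. We have now shown that \eqref{e:crit} is attained except when $p=2>r$. That case follows from the case $p>2=r$ by the symmetry of $G_\e-\bar G$.
\end{proof}

\section{Pointwise estimates and rates in $L^p$}\label{s5}

In this section $D$ is a bounded $C^{1,1}$ domain. We construct approximate solutions with a pointwise small residual, and then apply the maximum principle.

\subsection{Bounded correctors}
We use the De Giorgi--Nash--Moser estimate for measurable coefficients (see \cite{DKP}, and \cite{Co} for equations with a right-hand side) in the following form. Suppose that $u\in H^s_{\rm loc}(\R^d)$, $\sup_x\|u\|_{L^2(B(x,1))}\le1$, and $A_1u=f$ weakly in $\R^d$ with $|f|\le1$. Then $\|u\|_{C^\eta(\R^d)}\le C$, where $\eta>0$ and $C$ depend only on $d,\alpha,\Lambda$.

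Write $\mathbf K\chi(x)=\int_{\T^d}K(x,y)\chi(y)\,dy$.

\begin{lemma}\label{l:bloch}
There are $r_1\in(0,1)$ and $C^\infty$ maps $\xi\mapsto\chi_\xi,\psi_\xi\in\sH_0\cap L^\infty(\T^d)$ on $\{|\xi|\le r_1\}$, with $\chi_0=0$, such that for all $f\in\sH$,
\begin{align*}
\fe_\xi(1+\chi_\xi,f)&=\int_{\T^d}\big(c_0|\xi|^\alpha(\bar K+k_1)+\lambda(\xi)+c_0|\xi|^\alpha\mathbf K\chi_\xi\big)\bar f,\\
\fe_\xi(\psi_\xi,f)&=\int_{\T^d}\big(-k_1/\bar K+\lambda_1(\xi)+c_0|\xi|^\alpha\mathbf K\psi_\xi\big)\bar f .
\end{align*}
Here $\lambda$ and $\lambda_1$ are smooth, $\lambda(\xi)=O(|\xi|^2)$ and $\lambda_1(\xi)=O(|\xi|)$.
\end{lemma}

\begin{proof}
Let $\fe'_\xi$ be the smooth family in Lemma \ref{l:smooth} for $a=K$. Since $\fe_0'=\fe_0$, it is coercive on $\sH_0$ for small $\xi$. Define $\chi_\xi,\psi_\xi\in\sH_0$ by
$$\fe'_\xi(1+\chi_\xi,f)=0,\qquad\fe'_\xi(\psi_\xi,f)=-\bar K^{-1}\int k_1\bar f\qquad(f\in\sH_0).$$
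Put $\lambda=\fe'_\xi(1+\chi_\xi,1)$ and $\lambda_1=\fe'_\xi(\psi_\xi,1)$. The two identities follow. The bounds on $\lambda,\lambda_1$ follow from $\fe'_0(\cdot,1)=0$ and $\fe'_\xi(1,1)=\fe^k_\xi(1,1)=O(|\xi|^2)$.

The maps are smooth with values in $\sH_0$, and it remains to treat $L^\infty$. By periodizing test functions, the identities say that $e^{i\xi\cdot x}(1+\chi_\xi)$ and $e^{i\xi\cdot x}\psi_\xi$ solve $A_1u=f$ with $f$ bounded. So $\chi_\xi$ is bounded in $C^\eta(\T^d)$. Its $j$-th Littlewood--Paley piece is therefore $O(2^{-j\eta})$ in $L^\infty$. Each $\xi$-derivative of that piece is $O(2^{jd/2})$ in $L^\infty$, by Bernstein's inequality. Interpolating in $\xi$ between order $0$ and a high order shows that each $\xi$-derivative is in fact $O(2^{-j\eta/2})$. Now sum over $j$. The same argument applies to $\psi_\xi$.
\end{proof}

Fix a radial $\vartheta\in C_c^\infty(\{r_1/4<|\xi|<r_1\})$ with $\sum_{j\in\Z}\vartheta(2^j\xi)=1$ for $\xi\ne0$. Below, $R$ ranges over $\e2^\Z$. For a symbol $a(x,\xi)$, periodic in $x$, set
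$$\Op(a)U(x)=\sum_{R\ge\e}(2\pi)^{-d/2}\int e^{i\xi\cdot x}a(x/\e,\e\xi)\vartheta(R\xi)\hat U(\xi)\,d\xi .$$
Say that $a$ has order $\mu$ if $|\partial_\xi^ja|\lesssim|\xi|^{\mu-|j|}$ for all $j$, uniformly in $x$. In that case the $R$-th term is $(\e/R)^\mu\int\Gamma(x,y)U(x-y)\,dy$, where
\begin{equation}\label{e:ker}
|\Gamma(x,y)|\lesssim R^{-d}(1+|y|/R)^{-d-4},\qquad\Gamma(x,\cdot)\text{ annihilates all polynomials}.
\end{equation}
The kernels of $\vartheta(R\bD)$ and $R^\alpha\bar A\vartheta(R\bD)$ satisfy \eqref{e:ker} for all $R$.

\begin{lemma}\label{l:W}
Let either $(\beta,t,m)=(s,0,3)$, or $-1/2<\beta<0$, $t\ge\e$ and $m=2$. Let $U\in H^s(\R^d)$ be real, compactly supported and locally $C^{m-1,1}$ on $\{\delta+t>0\}$, with $|\nabla^jU|\lesssim(\delta+t)^{\beta-j}$ for $j\le m$. Put $\rho=\delta+t+\e$ and $W=\Op(1+\chi_\xi)U$. Then $W\in H^s(\R^d)$ is real, $A_\e W\in L^2(\R^d)$, and
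$$|W-U|\lesssim\e\rho^{\beta-1},\qquad|A_\e W|\lesssim\rho^{\beta-\alpha}\qquad\text{on }\R^d .$$
If $0<\sigma\le1\wedge(2-\alpha)$ and $\alpha+\sigma<m$, then
$$\big|A_\e W-(1+k_1(\cdot/\e)/\bar K)\bar AU\big|\lesssim\rho^{\beta-\alpha}(\e/\rho)^\sigma\qquad\text{on }\{\delta+t\ge\e\}.$$
The constants do not depend on $t$.
\end{lemma}

\begin{proof}
For a kernel satisfying \eqref{e:ker}, we claim that
$$\Big|\int\Gamma(x,y)U(x-y)\,dy\Big|\lesssim\Omega_R(x):=R^\beta\Big(1\wedge\frac R{\delta(x)+t}\Big)^{m-\beta}.$$
By \eqref{e:vol}, $\int_{B(x,r)}|U|\lesssim r^{d+\beta}$ for $r\ge(\delta(x)+t)/2$. This proves the claim for $R\ge\delta(x)+t$. For smaller $R$, subtract the Taylor polynomial of $U$ of degree $m-1$ at $x$. The ball $|y|\le(\delta(x)+t)/2$ then contributes $O(R^m(\delta(x)+t)^{\beta-m})$, and so does its complement.

Summing geometric series, we get
$$\sum_{R\ge\e}R^{-\mu}\Omega_R\lesssim\rho^{\beta-\mu}\quad(\beta<\mu<m),\qquad\sum_{R<\e}\Omega_R\lesssim\e\rho^{\beta-1},$$
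and $\sum_{R<\e}R^{-\alpha}\Omega_R\lesssim\e^{m-\alpha}\rho^{\beta-m}$ on $\{\delta+t\ge\e\}$.

The symbol $\chi_\xi$ has order $1$, which gives the bound on $W-U$. The function $W$ is real because $\chi_{-\xi}=\bar\chi_\xi$. By \eqref{e:gel} and Lemma \ref{l:bloch},
$$A_\e W=\e^{-\alpha}\Op\big(c_0|\xi|^\alpha(\bar K+k_1)\big)U+\e^{-\alpha}\Op\big(\lambda+c_0|\xi|^\alpha\mathbf K\chi_\xi\big)U .$$
The first term is $(1+k_1(\cdot/\e)/\bar K)\sum_{R\ge\e}\bar A\vartheta(R\bD)U$. The second symbol has order $\alpha$, and also order $\alpha+\sigma$. The two remaining bounds follow.
\end{proof}

\subsection{A maximum principle and a barrier}

\begin{lemma}\label{l:max}
Let $w\in H^s(\R^d)$ solve $A_\e w=f$ weakly in $D$, with $f\in L^2(D)$. Suppose that $f\le\mu\delta^{-\alpha}$ in $D$ and $w\le\mu$ in $D^c$, where $\mu>0$. Then $w\le C\mu$.
\end{lemma}

\begin{proof}
Let $\mu'>\mu$ and $v=(w-\mu')_+\in H$. The product $(w(x)-w(y))(v(x)-v(y))$ is non-negative. It is at least $(\mu'-\mu)v(x)$ when $x\in D$ and $y\notin D$. Since $\int_{D^c}|x-y|^{-d-\alpha}dy\gtrsim\delta(x)^{-\alpha}$,
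$$c(\mu'-\mu)\int v\,\delta^{-\alpha}\le\sE^\e(w,v)\le\mu\int v\,\delta^{-\alpha}.$$
The left side is finite, so $v=0$ as soon as $c(\mu'-\mu)>\mu$.
\end{proof}

\begin{lemma}\label{l:bar}
Let $\max\{-1/2,s-1\}<\beta<0$. For all small $t>0$ there is a compactly supported $Z\in C^{1,1}(\R^d)$ with $|\nabla^jZ|\le C(\delta+t)^{\beta-j}$ for $j\le2$, and
$$Z\ge c(\delta+t)^\beta-C\ \text{ on }\R^d,\qquad\bar AZ\ge c(\delta+t)^{\beta-\alpha}-C(\delta+t)^{-\alpha}\ \text{ in }D .$$
The constants $c,C>0$ do not depend on $t$.
\end{lemma}

\begin{proof}
On the line, $(-\Delta)^sr_+^\beta=c_\beta r^{\beta-\alpha}$ for $r>0$, and $c_\beta>0$ when $s-1<\beta<s$; see \cite[Section 5]{BBC}. Let $f$ be the sum of a small positive multiple of $\la r\ra^\beta$ and the convolution of $(r+2)_+^\beta$ with a non-negative mollifier supported in $[-1,1]$. Then $f\asymp\la r\ra^\beta$ and $|f^{(j)}|\lesssim\la r\ra^{\beta-j}$ on $\R$, and $(-\Delta)^sf\gtrsim\la r\ra^{\beta-\alpha}$ for $r\ge0$. Put $f_t=t^\beta f(\cdot/t)$.

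Let $\sd$ be the signed distance to $\partial D$, positive in $D$. It is $C^{1,1}$ on $\{\delta<2r_2\}$ for some $r_2>0$. Let $Z$ be $f_t(\sd)$ multiplied by a cut-off function of $\sd$ that is supported in $(-2r_2,2r_2)$ and equals $1$ on $[-r_2,r_2]$. Only the bound on $\bar AZ(x)$ needs proof. If $\delta(x)\ge r_2/2$, then $|\bar AZ(x)|\lesssim1$.

Let $\delta(x)<r_2/2$, $\rho=\delta(x)+t$ and $l(y)=\sd(x)+\nabla\sd(x)\cdot(y-x)$. Then $\bar A(f_t\circ l)(x)\gtrsim\rho^{\beta-\alpha}$. So it suffices to prove
$$\int\frac{|Z(y)-f_t(l(y))|}{|x-y|^{d+\alpha}}\,dy\lesssim\rho^{-\alpha}.$$
On $B(x,r_2/2)$ we have $|\sd(y)-l(y)|\le C_1|y-x|^2$. The ball $B(x,\rho/2)$ therefore contributes $O(\rho^{\beta+1-\alpha})$. For $\rho/2\le r\le r_2/2$,
$$\int_{B(x,r)}|f_t(\sd)-f_t(l)|\lesssim r^{d-1}r^{2(1+\beta)}\lesssim r^d .$$
Here, on $\{|l|\le2C_1r^2\}$ we bounded the integrand by $C(|\sd|^\beta+|l|^\beta)$ and used \eqref{e:vol}. Elsewhere we bounded it by $Cr^2|l|^{\beta-1}$. The dyadic shells thus contribute $O(\rho^{-\alpha})$, and the region $|y-x|>r_2/2$ contributes $O(1)$.
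\end{proof}

\subsection{Proof of Theorem \ref{t3}}

\begin{proposition}\label{p:point}
Let $h\in C^3(\bar D)$. Let $\sigma=2-\alpha$ if $\alpha>1$, and let $\sigma\in(s,s+1/2)$ be arbitrary if $\alpha\le1$. Then
$$|u_\e-\bar u|\lesssim\e^{\alpha\wedge\sigma}+\e^\sigma(\delta+\e)^{s-\sigma}\qquad\text{a.e.\ in }D .$$
\end{proposition}

\begin{proof}
By Lemma \ref{l:max}, $u_\e$ is uniformly bounded, so we may assume that $\e$ is small. Let $W$ be given by Lemma \ref{l:W} for $U=\bar u\in\sU$. Let $f$ be a compactly supported Lipschitz extension of $h$, and put $Y=\e^\alpha\Op(\psi_\xi)f$.

A kernel satisfying \eqref{e:ker} maps $f$ to a function bounded by $C(R\wedge R^{-d})$. Hence $|Y|\lesssim\e^\alpha$. The symbol $\lambda_1+c_0|\xi|^\alpha\mathbf K\psi_\xi$ has order $\kappa$, so Lemma \ref{l:bloch} gives
$$\big|A_\e Y+k_1(\cdot/\e)f/\bar K\big|\lesssim\e+\sum_{R\ge\e}(\e/R)^\kappa(R\wedge1)\lesssim\e^{\alpha\wedge\sigma}.$$
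Put $w=u_\e-W-Y$ and $\beta=s-\sigma$. In $A_\e w$ the terms containing $k_1$ cancel. By Lemma \ref{l:W}, using its bound on $|A_\e W|$ where $\delta<\e$, we get
\begin{equation}\label{e:wres}
|A_\e w|\lesssim\e^{\alpha\wedge\sigma}+\e^\sigma(\delta+\e)^{\beta-\alpha}\ \text{ in }D,\qquad|W+Y-\bar u|\lesssim\e^\alpha+\e(\delta+\e)^{s-1}\ \text{ on }\R^d .
\end{equation}
The second bound controls $|w|$ in $D^c$, and it reduces the proposition to an estimate for $w$. If $\beta\ge0$, Lemma \ref{l:max} gives $|w|\lesssim\e^\sigma$, and we are done.

If $\beta<0$, then $\beta>\max\{-1/2,s-1\}$. Take $Z$ from Lemma \ref{l:bar} with $t=L\e$, and let $V=\Op(1+\chi_\xi)Z$. Apply Lemma \ref{l:W} with $m=2$ and exponent $\gamma/2$ in place of $\sigma$. Its errors, relative to $(\delta+t)^\beta$ and $(\delta+t)^{\beta-\alpha}$, are $O(L^{-\gamma/2})$. Moreover $\Lambda^{-2}\le1+k_1/\bar K\le\Lambda^2$. So for a large fixed $L$,
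$$c(\delta+t)^\beta-C\le V\le C(\delta+t)^\beta\ \text{ on }\R^d,\qquad A_\e V\ge c(\delta+t)^{\beta-\alpha}-C\delta^{-\alpha}\ \text{ in }D .$$
By \eqref{e:wres}, for a large constant $C'$ the functions $\pm w-C'\e^\sigma V$ satisfy the hypotheses of Lemma \ref{l:max} with $\mu\lesssim\e^{\alpha\wedge\sigma}$. Therefore $|w|\lesssim\e^{\alpha\wedge\sigma}+\e^\sigma(\delta+\e)^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t3}$]
{\bf Upper bounds.} For $p<\infty$, the $L^p(D)$ norm of $\e^\sigma(\delta+\e)^{s-\sigma}$ is of order $\e^\sigma$, $\e^\sigma\ell^{1/p}$ or $\e^{s+1/p}$, according as $\sigma<s+1/p$, $\sigma=s+1/p$ or $\sigma>s+1/p$. For $p=\infty$ it is of order $\e^{\sigma\wedge s}$. So Proposition \ref{p:point} gives \eqref{e:Lp} for $\alpha>1$. For $\alpha<1$, choose $\sigma\in(\alpha,s+1/2)$. For $\alpha=1$ and $p>2$, choose $\sigma\in(1/2+1/p,1)$. The case $\alpha=1$, $p\le2$ is contained in Theorem \ref{t1}.

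\smallskip
{\bf Lower bounds.} Let $K=K_*$, $h\ge0$ and $h\not\equiv0$, and write $w=u_\e-\bar u$. Recall that $q>0$ and $Q=Q_{11}e_1\otimes e_1$ with $Q_{11}>0$. For $\alpha>1$ we have $\la h,u_1\ra=Q_{11}\|\partial_1\bar u\|_2^2>0$. So Theorem \ref{t2} gives $\|w\|_1\gtrsim\e^\gamma$ for $\alpha\ne1$, and it settles the case $\alpha=1$, $p\le2$. Two bounds remain. Fix $x_*\in\partial D$ with $n(x_*)=e_1$. By \eqref{e:grad} and Hopf's lemma, $\partial_1\bar u\asymp\delta^{s-1}$ in $D$ near $x_*$.

\smallskip
\emph{Step 1: $\|w\|_p\gtrsim\e^{s+1/p}$.} Let $x\in D$ with $\delta=\delta(x)\ge8\e$. Then
$$A_\e\bar u(x)-h(x)=\tfrac13h(x)\cos\frac{2\pi x_1}\e+I(x),\qquad I(x)={\rm p.v.}\!\int\cos\frac{2\pi(x_1+z_1)}\e\;\frac{\bar u(x)-\bar u(x+z)}{|z|^{d+\alpha}}\,dz .$$
With $\theta$ as in the proof of Lemma \ref{l:smooth}, write $\bar u(x)-\bar u(x+z)=-\theta(4z/\delta)\,z\cdot\nabla\bar u(x)+\Theta(z)$. By parity, the first part contributes to $I(x)$ the amount
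$$\e^{1-\alpha}\partial_1\bar u(x)\sin\frac{2\pi x_1}\e\int\frac{z_1\sin2\pi z_1}{|z|^{d+\alpha}}\,\theta(4\e z/\delta)\,dz .$$
The last integral tends to $c_1=c_0\alpha(2\pi)^{\alpha-1}$ as $\delta/\e\to\infty$, by the rapid decay of $\nabla\tilde J$.

For $|z|\le\delta/2$ we have $|\Theta|+|z||\nabla\Theta|\lesssim\delta^{s-2}|z|^2$. For $r\ge\delta/2$ we have $\int_{B(0,r)}(|\Theta|+r|\nabla\Theta|)\lesssim r^{d+s}$, by \eqref{e:vol}. Split $\Theta$ using $\theta(z/\e)$. Estimate the inner part directly, and integrate the outer part by parts once in $z_1$. The contribution of $\Theta$ is then at most
$$C\Big(\e^{2-\alpha}\delta^{s-2}+\e\delta^{s-2}\int_\e^\delta r^{-\alpha}dr+\e\delta^{s-1-\alpha}\Big)\lesssim\e^{1-\alpha}\delta^{s-1}(\e/\delta)^{\kappa/2}.$$
Consequently, for $x$ near $x_*$ with $L\e\le\delta(x)\le4L\e$,
$$A_\e\bar u(x)-h(x)=c_1\e^{1-\alpha}\partial_1\bar u(x)\Big(\sin\frac{2\pi x_1}\e+o(1)\Big),$$
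where $o(1)$ is uniformly small if $L$ is large and then $\e$ is small. Fix such an $L$. For $x_0\in D$ near $x_*$ with $2L\e\le\delta(x_0)\le3L\e$, put $v(x)=\theta((x-x_0)/\e)\sin(2\pi x_1/\e)$. Then
$$\e^{d-s}\lesssim\la A_\e\bar u-h,v\ra=-\la w,A_\e v\ra\lesssim\e^{-\alpha}\int|w(x)|\,(1+|x-x_0|/\e)^{-d-\alpha}dx,$$
where the last step uses the smoothness of $K_*$. So the convolution of $|w|$ with $\e^{-d}(1+|\cdot|/\e)^{-d-\alpha}$ is at least $c\e^s$ on a set of measure at least $c\e$. Young's inequality gives the claim.

\smallskip
\emph{Step 2: $\|w\|_p\gtrsim\e^\gamma\ell^{1/p}$ if $1<\alpha<4/3$ and $p=2/(4-3\alpha)$.} Here $1/p'=\alpha+s-1$. Let $t=\e^\eta$, with $\eta$ from Theorem \ref{t2}(2). Let $0\le\zeta\in C_c^\infty(\R^d)$ be supported near $x_*$, with $\zeta(x_*)=1$. Let $v$ be $\I_D\zeta\delta^{1-s}$ multiplied by a smooth function of $\delta/t$ that is $0$ for $\delta\le t$ and $1$ for $\delta\ge2t$.

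Then $|\nabla^jv|\lesssim(\delta+t)^{1-s-j}$ for $j\le2$, so $g=\I_D\bar Av$ satisfies $|g|\lesssim(\delta+t)^{-1/p'}$. Thus $\|g\|_{p'}\lesssim\ell^{1/p'}$ and $\|g\|_2\lesssim t^{-1}$. Since $\bar Gg=v$, Theorem \ref{t2}(2) and \eqref{e:grad} give
$$\e^{-\gamma}\la g,w\ra=\la Q\nabla\bar u,\nabla v\ra+O(1)=s(1-s)Q_{11}|\log t|\int_{\partial D}n_1^2\,\zeta b_h\,dS+O(1)\gtrsim\ell .$$
H\"older's inequality gives the claim and completes the proof.
\end{proof}

\end{document}
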